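\documentclass[12pt, oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\renewcommand{\geq}{\geqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\DD}{\mathcal{D}}
\newcommand{\QC}{\operatorname{QCoh}}
\newcommand{\FUN}{\operatorname{Fun}^{\otimes}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\spc}{\operatorname{spec}}
\newcommand{\GM}{\mathbf{G}_{m}}
\newcommand{\GA}{\mathbf{G}_{a}}
\newcommand{\Map}{\operatorname{Maps}}
\newcommand{\Mh}{\operatorname{Maps}^{\mathrm{hmg}}}
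\newcommand{\Mi}{\operatorname{Maps}^{\mathrm{inv}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ant}{{\mathrm{ant}}}
\newcommand{\cl}{{\mathrm{cl}}}

\title{Elliptic Loop Spaces of Artin Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} Bouaziz and Khan showed that the elliptic loop space of a stack $\YY$ is open in the stack of maps from the elliptic curve, provided that $\YY$ is Tannakian and its derived category is tensor-generated by finitely many perfect complexes. We remove the second hypothesis for quasi-compact quasi-separated algebraic stacks, over any base and for any abelian scheme. Without the Tannakian hypothesis, we determine exactly which finitely presented algebraic stacks have the corresponding openness property: those on which the toric rank of the anti-affine part of the stabilizer is constructible. We also identify the loop space with the fixed locus of translations, and show that this fixed locus is open whatever the stabilizers. \end{abstract}

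\maketitle

\tableofcontents

\section{Introduction}

This paper is about the position of the elliptic loop space of Bouaziz and Khan \cite{BK25} inside the stack of maps from an elliptic curve. The base is a connective $E_\infty$-ring $k$, for instance a field or $\mathbf{Z}$. All Artin stacks are quasi-compact and quasi-separated.

\subsection{Loops and maps}

Let $A$ be an abelian scheme over $k$ and $X=\check{A}$ its dual. The main case is that of an elliptic curve $A\simeq X=E$. Complexes on $A$ with finite support form a tensor category $\HH_A$ under convolution, and the loop space $L_A(\YY)$ of a stack $\YY$ classifies tensor functors $\QC(\YY)\to\HH_A$.

The Fourier--Mukai transform identifies $\HH_A$ with the category of \emph{homogeneous} complexes on $X$. Write
\[ \Mh(X,\YY)\subset\Map(X,\YY) \]
for the substack of maps along which every quasi-coherent complex pulls back to a homogeneous one. If $\YY$ is Tannakian, this substack is $L_A(\YY)$.

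The main geometric result of \cite{BK25}, Theorem~4.2 there, is that $L_E(\YY)\to\Map(E,\YY)$ is an open immersion when $\YY$ is \emph{pluperfect}. This means that $\YY$ is Tannakian and that finitely many perfect complexes generate its derived category under colimits, finite limits and tensor products. The most general version known to us is \cite[Thm.~11.1.4]{BK26}, which allows a general base and asks for pluperfectness fppf-locally on it. In both proofs, each generator imposes one open condition.

\subsection{Openness for Artin stacks}

In the first two statements below, $\YY$ is either a $1$-Artin stack or a finitely presented higher Artin stack.

\subsubsection{Tannakian stacks}

We show that no generators are needed (Corollary~\ref{cor:main}).
\begin{quote}\emph{If $\YY$ is Tannakian, then $L_A(\YY)\to\Map(X,\YY)$ is a quasi-compact open immersion.}\end{quote}
By a theorem of Stefanich \cite{Ste}, this applies to every Artin stack with quasi-affine diagonal.

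\subsubsection{The exact criterion}

The substack $\Mh(X,\YY)$ is defined whether or not $\YY$ is Tannakian, and its openness is governed by a single numerical invariant. The stabilizer of a geometric point $y$ has a largest \emph{anti-affine} subgroup, i.e.\ a largest subgroup with no nonconstant functions. Let $\tau(y)$ be the dimension of the maximal torus of this subgroup. We prove the following (Theorem~\ref{thm:main}).
\begin{quote}\emph{If $\tau$ is constructible on $\YY$, then $\Mh(X,\YY)$ is open in $\Map(X,\YY)$. For finitely presented $1$-Artin stacks the converse also holds.}\end{quote}
Tannakian stacks have affine stabilizers, so that $\tau=0$ for them. On the other hand, there is a smooth stack of finite type with semi-abelian stabilizers for which openness fails. Openness also fails for some perfect stacks which are not Artin. See Subsect.~\ref{ssec:examples}.

\subsubsection{Fixed points}

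There is another description of the loop space, whose openness needs no hypothesis on the stabilizers. Call a map from $X$ \emph{invariant} if it is isomorphic to all of its translates. We prove the following (Theorem~\ref{thm:fixed}).
\begin{quote}\emph{For every $1$-Artin stack $\YY$, the invariant maps form an open substack of $\Map(X,\YY)$. If $\YY$ has affine stabilizers, this substack is $\Mh(X,\YY)$.}\end{quote}
As applications, the loop space of a finitely presented Tannakian $1$-Artin stack is again finitely presented (Theorem~\ref{thm:finite}), and the K\"unneth formula holds without perfectness (Corollary~\ref{cor:kun}).

\subsubsection{Example: classifying stacks}

Suppose that $k$ has a residue field of positive characteristic. We will see that perfect complexes do not generate the derived category of $BGL_r$ for $r\geq2$. Thus even $BGL_2$ over $\mathbf{Z}$ is not pluperfect. Our results cover it, together with all quotients of quasi-compact separated schemes by flat affine group schemes of finite presentation.

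\subsubsection{The method}

We use coherent sheaves in place of perfect complexes. Each of them imposes a sequence of open conditions, so the homogeneous locus of a family is an intersection of opens. It remains to show that this locus is constructible. Over a field, a homogeneous map is locally constant, and so is governed by a torsor under a single stabilizer. We spread out this torsor, and the jumps of $\tau$ measure the new representations which appear in special fibres.

\subsection{Relation to earlier work}

The definition of $L_A$, and the use of semicontinuity of supports on the Fourier--Mukai side, are due to Bouaziz and Khan \cite{BK25,BK26}. Their work was preceded by that of Sibilla and Tomasini \cite{ST} on quasi-constant maps, and the first half of Lemma~\ref{lem:field} is a quasi-constancy statement.

Over a field, the relation between finite length sheaves and invariant vector bundles is due to Mukai \cite{Muk}. Invariant principal bundles were studied by Biswas--Trautmann \cite{BT} and Brion \cite{Bri}, and we take from Brion the use of the anti-affine part of the automorphism group. Our lifting of torsion points of order prime to the characteristic follows a classical method from SGA~3. That non-affine stabilizers obstruct Tannaka duality for coherent sheaves was shown by Hall and Rydh \cite[\S 10]{HR19}, and Lemma~\ref{lem:tann} is a variant of this. The bad behaviour of $B\GA$ in positive characteristic is the subject of \cite{HNR}.

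We do not prove the converse part of the criterion for higher stacks. For stacks which are not Tannakian, our positive results concern $\Mh(X,\YY)$ rather than the stack of tensor functors.

\section{Stabilizers of Artin stacks}

\subsection{Recollections on derived geometry}\label{ssec:rec}

Gradings are homological. We write $\DD(\YY)$ for the stable category of quasi-coherent complexes and $\QC(\YY)$ for its connective part, and we call objects of the heart \emph{sheaves}. Pull-backs of complexes are derived. Tensor functors are $k$-linear, symmetric monoidal and colimit-preserving. A stack $\YY$ is \emph{Tannakian} if
\[ \YY(R)\to\FUN(\QC(\YY),\QC(\spc R))^{\simeq} \]
is an equivalence for every connective $E_\infty$-algebra $R$ over $k$.

An \emph{Artin stack} is an $n$-Artin stack for some $n$, defined using flat atlases locally of finite presentation. We require it to be quasi-compact, along with all of its iterated diagonals. For classical stacks, flat and smooth atlases give the same notion \cite{ToDesc}. The inclusion $\YY^\cl\to\YY$ of the classical truncation is affine. We call $\YY$ \emph{$1$-Artin} if $\YY^\cl$ is an algebraic stack in the usual sense, and \emph{finitely presented} if $\YY^\cl$ is so over $\pi_0k$. When we work with classical stacks, their fibre products are classical.

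\begin{definition} An Artin stack $\YY$ is \emph{approximable} if $\YY^\cl$ admits an affine morphism to a classical Artin stack of finite type over $\mathbf{Z}$. \end{definition}

Every $1$-Artin stack is approximable, by Rydh \cite[Thm.~A]{Ryd}. So is every finitely presented Artin stack, since its truncation descends to a finitely generated subring of $\pi_0k$ \cite[Cor.~2.1.14]{KP}.

On a classical Artin stack of finite type over a noetherian ring, every sheaf $M$ is a filtered union of coherent subsheaves. The usual argument \cite[Prop.~15.4]{LMB} applies to higher stacks as well. Namely, for an affine atlas $p$, write $p^*M$ as the union of its coherent subsheaves $N_\alpha$, and take the preimages of the $\pi_0p_*N_\alpha$ in $M$.

\subsection{Anti-affine groups}

An \emph{algebraic group} is a group scheme $G$ of finite type over an algebraically closed field $K$. It is \emph{anti-affine} if $\OO(G)=K$. In that case it acts trivially on every affine scheme and on every representation. In general, there is a smooth connected commutative normal subgroup $G_\ant\subset G$ which is anti-affine and has affine quotient \cite[III.3.8]{DG}. It contains every anti-affine subgroup, and its formation commutes with field extension. Representations of $G$ are representations of $G/G_\ant$, and so are unions of finite-dimensional ones.

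\subsection{Stabilizers}

For a point $y$ of a classical Artin stack, the \emph{stabilizer} $G_y$ is the fppf sheaf $\pi_0\Aut(y)$. For $1$-Artin stacks this is just $\Aut(y)$.

\begin{lemma}\label{lem:generic} Let $R$ be a noetherian domain, $\YY$ a classical Artin stack of finite type over $R$, and $y\in\YY(R)$. After inverting a nonzero element of $R$, the sheaf $G_y$ is a flat group scheme of finite type. \end{lemma}

\begin{proof} By generic flatness we may assume that $\Omega=\Aut(y)$ and $\Omega^2=\Aut(\mathrm{id}_y)$ are flat over $R$. The map $\Omega\to G_y$ is a torsor under $B\Omega^2$, which is a flat Artin stack of finite type. Hence, for an affine atlas $V\to\Omega$, the sheaf $V\times_{G_y}V$ is an algebraic space, flat and of finite type over $V$. By Artin's theorem on flat quotients, $G_y$ is a flat quasi-separated algebraic space of finite type. Its generic fibre is a scheme \cite[Lem.~4.2]{Art}, and hence so is $G_y$ after shrinking. \end{proof}

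\begin{lemma}\label{lem:stab} Let $h:\YY\to\YY_0$ be an affine morphism of classical Artin stacks, with $\YY_0$ of finite type over $\mathbf{Z}$. For every geometric point $y$, the sheaf $G_y$ is an algebraic group and $(G_y)_\ant=(G_{h(y)})_\ant$. \end{lemma}

\begin{proof} By Lemma~\ref{lem:generic}, $G_{h(y)}$ is an algebraic group. It acts on the fibre of $h$, which is an affine scheme, and $G_y$ is the stabilizer of the point $y$ of this fibre. So $G_y$ is a closed subgroup containing $(G_{h(y)})_\ant$. \end{proof}

\begin{definition} Let $\YY$ be approximable. For a geometric point $y$, let $\tau(y)$ be the dimension of the maximal torus of $(G_y)_\ant$. We call $\tau$ \emph{constructible} if its pull-back along every $\spc R\to\YY$ is locally constant for the constructible topology. \end{definition}

\begin{lemma}\label{lem:tann} An approximable Tannakian Artin stack has affine stabilizers. \end{lemma}

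\begin{proof} Let $y\in\YY(K)$ be a geometric point, $N=(G_y)_\ant$, and $\mathcal{N}\subset\Aut(y)$ the preimage of $N$. We must show that $N$ is trivial.

For a possibly nonconnective $E_\infty$-algebra $B$ over $K$, let $\mathcal{A}(B)$ be the space of tensor automorphisms of the functor $F\mapsto y^*F\otimes_KB$ from $\QC(\YY)$ to $\DD(B)$. For a finite limit $B=\lim B_i$, the functor $\DD(B)\to\lim\DD(B_i)$ is fully faithful, so $\mathcal{A}$ preserves finite limits. Since $\YY$ is Tannakian, $\mathcal{A}(B)=\Aut(y)(B)$ for discrete $B$.

Choose affine atlases $V_0\to\mathcal{N}$ and $V_1\to V_0\times_{\mathcal{N}}V_0$. Let $B$ be the homotopy equalizer of $\OO(V_0)\rightrightarrows\OO(V_1)$ in cosimplicial commutative $K$-algebras. Then $H^0(B)=\OO(N)=K$, and the atlases define a point $\alpha\in\mathcal{A}(B)$. Each $v\in V_0(K)$ gives an augmentation $B\to K$, which carries $\alpha$ to the image of $v$ in $\Aut(y)(K)$.

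By a theorem of To\"en \cite[Thm.~2.4.5]{ToAff}, the spectrum of an augmented cosimplicial $K$-algebra with $H^0=K$ is a connected fpqc stack. Thus any two of our augmentations become homotopic over some nonzero discrete $K$-algebra. It follows that all points of $V_0(K)$ have the same image in $N(K)$. As $V_0(K)\to N(K)$ is surjective and $N$ is smooth, $N$ is trivial. \end{proof}

\section{Homogeneous maps}

Fix an abelian scheme $A$ over $k$ of positive relative dimension, with dual $X$ and origin $e$.\footnote{For non-discrete $k$, we mean a strict abelian variety in the sense of \cite{Ell}.} Before discussing maps, we need to know that having finite support can be tested on Postnikov truncations.

\subsection{Complexes with finite support}

Call a closed subset $T\subset A_R$ \emph{small} if it has quasi-compact complement and finite fibres over $\spc R$.

\begin{definition} Let $\DD_0(A_R)\subset\DD(A_R)$ be the subcategory generated under colimits by the complexes supported on small subsets. Let $\HH_{A,R}$ be its connective part, equipped with the convolution product. \end{definition}

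By Thomason's theorem, the complexes supported on $T$ are generated by the perfect ones (see \cite[Tag~0A9A]{SP}; the proof is the same for spectral schemes). So $\DD_0(A_R)$ is the ind-completion of the category of perfect complexes with finite support over $R$.\footnote{As in \cite[\S 1.2]{BK26}, we use this relative category to define $R$-points of the loop space. It is in general larger than the category $\HH_{A,k}\otimes\operatorname{Mod}_R$ written in \cite{BK25}, which misses the graphs of non-constant sections. The relative category is the one for which $L_E(B\GM)\simeq E\times B\GM$.}

Write $j_T$ for the inclusion of the complement of $T$, and set
\[ \Lambda_R:=\operatorname*{colim}_{T\text{ small}}j_{T*}\OO. \]
For any $F$, the fibre of $F\to\Lambda_R\otimes F$ is a filtered colimit of complexes supported on small subsets. Hence $F\in\DD_0(A_R)$ if and only if $\Lambda_R\otimes F=0$. It also follows that $\DD_0(A_R)$ is stable under truncation.

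\begin{lemma}\label{lem:envelope} Let $R$ be discrete and $T\subset\mathbf{P}^n_R$ a closed subset with finite fibres. Then $T$ lies in the zero locus of a section of a vector bundle of rank $n$, and this zero locus may be chosen with finite fibres. \end{lemma}

\begin{proof} Regard $\mathbf{P}^n$ as the space of divisors of degree $n$ on $\mathbf{P}^1$. The union $T_1\subset\mathbf{P}^1_R$ of the divisors parametrized by $T$ is closed with finite fibres. For each $s\in\spc R$ there is therefore a form in $R[u,v]$ which vanishes on $T_1$ and is nonzero at $s$. By quasi-compactness we find such forms $F_0,\dots,F_m$, of a common degree $d$, which are not all zero at any $s$. The coefficients of
\[ F=\sum_iu^{(d+1)i}v^{(d+1)(m-i)}F_i \]
are those of all the $F_i$. So $F$ vanishes on $T_1$ and is nonzero at every $s$. Now $F^n$ defines a section of the rank $n$ bundle on $\mathbf{P}^n_R$ whose fibre at a divisor $D$ is $\Gamma(D,\OO(n\deg F))$. This section has the required properties. \end{proof}

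\begin{lemma}\label{lem:bounded} The complex $\Lambda_R$ is bounded below. \end{lemma}

\begin{proof} Descend the truncation of $A$ to a finitely generated subring $k_0\subset\pi_0k$. For a finite sequence $\mathbf{t}$ in $k_0$, let $Q_{\mathbf{t}}$ be the tensor product of the cofibres of the maps $t_i:R\to R$. We show by noetherian induction on $V(\mathbf{t})\subset\spc k_0$ that $\Lambda_R\otimes Q_{\mathbf{t}}$ is bounded below. The empty sequence then gives the lemma. If $V(\mathbf{t})$ is empty, then $Q_{\mathbf{t}}=0$.

Otherwise let $\spc k_1$ be the normalization of $V(\mathbf{t})_{\mathrm{red}}$, which is finite over $k_0$. Abelian schemes over normal noetherian rings are projective \cite[XI.1.4]{Ray}, so $A_{k_1}\subset\mathbf{P}^n_{k_1}$ for some $n$. Choose $t\in k_0$ such that $S=V(\mathbf{t})\cap D(t)$ is nonempty and the normalization is an isomorphism over $S$.

Let $T\subset A_R$ be small. Apply Lemma~\ref{lem:envelope} to its preimage over $\pi_0R\otimes_{k_0}k_1$, and intersect the resulting zero locus with the abelian scheme. Let $T'$ be the union of $T$ with the image of this intersection in $A_R$. Then $T'$ is small, by Chevalley's theorem, and over $S$ it is locally cut out by $n$ equations. Since $Q_{\mathbf{t}}[t^{-1}]$ is supported on $S$, the complex $j_{T'*}\OO\otimes Q_{\mathbf{t}}[t^{-1}]$ is locally a \v{C}ech complex on $n$ elements, and hence is $(1-n)$-connective. Such subsets $T'$ are cofinal, so $(\Lambda_R\otimes Q_{\mathbf{t}})[t^{-1}]$ is bounded below.

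By induction, the cofibre of $t$ on $\Lambda_R\otimes Q_{\mathbf{t}}$ is bounded below. Thus $t$ acts bijectively on $\pi_i(\Lambda_R\otimes Q_{\mathbf{t}})$ for $i\ll0$. These sheaves then agree with their localizations at $t$, and so they vanish for $i\ll0$. \end{proof}

\begin{corollary}\label{cor:complete} Let $F\in\DD(A_R)$.
\begin{enumerate}
\item Suppose that for every $n$ there is a map $F\to F_n$ with $n$-connective fibre and with $F_n\in\DD_0(A_R)$. Then $F\in\DD_0(A_R)$.
\item If $F$ is bounded below, then $F\in\DD_0(A_R)$ if and only if $F\otimes_R\pi_0R\in\DD_0(A_{\pi_0R})$.
\end{enumerate}
\end{corollary}

\begin{proof} Say that $\Lambda_R$ is $(-c)$-connective. In (i), $\Lambda_R\otimes F$ is $(n-c)$-connective for all $n$, and hence zero. In (ii), $\Lambda_R\otimes F$ is bounded below, so it vanishes if and only if its base change to $\pi_0R$ does. It remains to note that $\Lambda_R\otimes_R\pi_0R\simeq\Lambda_{\pi_0R}$. \end{proof}

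\subsection{Fourier--Mukai transform}

The Poincar\'e bundle defines a symmetric monoidal equivalence
\[ \Phi:(\DD(A_R),\star)\longrightarrow(\DD(X_R),\otimes), \]
see \cite{Muk,Ell,BK26}. Its inverse $\Psi$ is also an integral transform, whose kernel is a shifted line bundle. Both commute with base change, have bounded amplitude, and preserve perfect complexes. Over a noetherian ring they preserve bounded below complexes with coherent homotopy sheaves.

A complex $G$ on $X_R$ is \emph{homogeneous} if $\Psi G\in\DD_0(A_R)$. Corollary~\ref{cor:complete} applies equally to homogeneous complexes. A sheaf in $\DD_0(A_R)$ is a filtered union of sheaves living on subschemes finite over $\pi_0R$, so $\Phi$ is $t$-exact on $\DD_0(A_R)$. In particular, $\Phi$ identifies $\HH_{A,R}$ with the category of connective homogeneous complexes.

Over an algebraically closed field we deduce the following.
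\begin{itemize}
\item The homotopy sheaves of a homogeneous complex are homogeneous. Conversely, a bounded below complex with homogeneous homotopy sheaves is homogeneous.
\item Homogeneous sheaves are closed under kernels, cokernels, extensions and direct sums.
\item The coherent homogeneous sheaves are the transforms of the sheaves of finite length. By \cite[Ex.~3.2]{Muk}, they are exactly the translation-invariant vector bundles.
\end{itemize}

\subsection{The loop space}

\begin{definition} The \emph{loop space} of a stack $\YY$ is
\[ L_A(\YY):R\mapsto\FUN(\QC(\YY),\HH_{A,R})^\simeq. \]
A map $f:X_R\to\YY$ is \emph{homogeneous} if $f^*F$ is homogeneous for all $F\in\QC(\YY)$. Such maps form a substack $\Mh(X,\YY)\subset\Map(X,\YY)$. \end{definition}

If $\YY$ is Tannakian, then $\Phi$ induces an isomorphism
\[ L_A(\YY)\simeq\Mh(X,\YY). \]
Homogeneity of $f$ does not involve the $k$-structure on $\YY$, so we may change the base ring freely.

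\begin{lemma}\label{lem:reduce} Let $f:X_R\to\YY$ be a map.
\begin{enumerate}
\item If $h:\YY\to\YY'$ is affine, then $f$ is homogeneous if and only if $hf$ is.
\item The map $f$ is homogeneous if and only if $f_{\pi_0R}$ is.
\item Let $\YY$ be a classical Artin stack of finite type over a noetherian ring. Then $f$ is homogeneous if and only if $f^*M$ is homogeneous for every coherent sheaf $M$.
\end{enumerate}
\end{lemma}

\begin{proof} For (i), the bar resolution shows that $\QC(\YY)$ is generated under colimits by the image of $h^*$. Part (ii) is Corollary~\ref{cor:complete}(ii). In (iii), the condition passes to all sheaves by filtered colimits, and to all truncated objects by extensions. For general $F\in\QC(\YY)$, apply Corollary~\ref{cor:complete}(i) to the maps $f^*F\to f^*\tau_{\le n}F$. \end{proof}

\section{Loops as an open substack}

\subsection{The criterion}

\begin{theorem}\label{thm:main} Let $\YY$ be an approximable Artin stack.
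\begin{enumerate}
\item If $\tau$ is constructible, then $\Mh(X,\YY)\to\Map(X,\YY)$ is a quasi-compact open immersion.
\item Conversely, if this map is an open immersion and $\YY$ is $1$-Artin and finitely presented, then $\tau$ is constructible.
\end{enumerate}
\end{theorem}

The proof is given in Subsect.~\ref{ssec:proof}. We first draw the main consequence.

\begin{corollary}\label{cor:main} Let $\YY$ be a $1$-Artin stack or a finitely presented Artin stack. If $\YY$ is Tannakian, then
\[ L_A(\YY)\longrightarrow\Map(X,\YY) \]
is a quasi-compact open immersion. This holds in particular for every Artin stack with quasi-affine diagonal. \end{corollary}

\begin{proof} The stack $\YY$ is approximable, and $\tau=0$ by Lemma~\ref{lem:tann}. Quasi-compact stacks with a flat atlas and quasi-affine diagonal are Tannakian by \cite[Thm.~1.0.3]{Ste}. \end{proof}

\subsection{The homogeneous locus}

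For $f:X_R\to\YY$, let $\Sigma(f)\subset\spc R$ be the set of points $s$ such that $f_{\kappa(s)}$ is homogeneous.

\begin{lemma}\label{lem:proopen} Let $\YY$ be approximable. Then $\Sigma(f)$ is an intersection of quasi-compact opens. For an $R$-algebra $R'$, the map $f_{R'}$ is homogeneous if and only if $\spc R'\to\spc R$ lands in $\Sigma(f)$. \end{lemma}

\begin{proof} By Lemma~\ref{lem:reduce}(i),(ii), we may assume that $R$ and $R'$ are discrete and that $\YY$ is classical of finite type over $\mathbf{Z}$. Then $A_R$ and $f$ descend to a finitely generated subring of $R$, and it suffices to treat the case where $R$ is this subring.

Let $M$ be a coherent sheaf on $\YY$ and set $F=\Psi f^*M$. This complex is bounded below with coherent homotopy sheaves. Let $T_{M,n}\subset A_R$ be the union of the supports of the $\pi_iF$ with $i\le n$. By Nakayama's lemma, $T_{M,n}$ is the set of points $a$ such that $\pi_i(F\otimes\kappa(a))\neq0$ for some $i\le n$. Its formation therefore commutes with base change. As $A$ is proper, the set $S_{M,n}\subset\spc R$ over which $T_{M,n}$ has finite fibres is open.

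We claim that $f_{R'}$ is homogeneous if and only if $\spc R'$ lands in $\bigcap_{M,n}S_{M,n}$. This implies the lemma.

Suppose that $\spc R'$ lands in the intersection. Then $\tau_{\le n}(F\otimes_RR')$ is supported on the preimage of $T_{M,n}$, which is small. So $F\otimes_RR'\in\DD_0(A_{R'})$ by Corollary~\ref{cor:complete}(i), and $f_{R'}$ is homogeneous by Lemma~\ref{lem:reduce}(iii). For the converse we may assume that $R'$ is a field. Then each $\pi_i(F\otimes_RR')$ is a coherent sheaf in $\DD_0(A_{R'})$, and so has finite support. \end{proof}

\subsection{Homogeneous maps over a field}

Let $K$ be algebraically closed and $\YY$ a classical Artin stack of finite type over $K$. Consider a $K$-morphism $f:X_K\to\YY$, and set $y=f(e)$ and $G=G_y$. We call $f$ \emph{locally constant} if it is fppf-locally on $X_K$ isomorphic to the constant map $y$. In that case $P=\pi_0\Isom(y,f)$ is a $G$-torsor on $X_K$, and each representation $V$ of $G$ has an associated sheaf $V_P$.

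\begin{lemma}\label{lem:field} The map $f$ is homogeneous if and only if it is locally constant and $V_P$ is homogeneous for every finite-dimensional representation $V$ of $G$. \end{lemma}

\begin{proof} Suppose that $f$ is homogeneous. For a closed substack $\ZZ\subset\YY$, the sheaf $\pi_0f^*\OO_\ZZ=\OO_{f^{-1}\ZZ}$ is coherent and homogeneous, and hence locally free. So the scheme $f^{-1}\ZZ$ is either empty or all of $X_K$.

Now let $\ZZ$ be the reduced closure of $y$. By generic flatness, $y:\spc K\to\ZZ$ is flat over a nonempty open of $\ZZ$, and any such open contains $y$. Thus $y$ is an fppf cover of an open substack $\ZZ^\circ\subset\ZZ$. The preimage of $\ZZ$ contains $e$ and the preimage of $\ZZ\setminus\ZZ^\circ$ does not, so $f$ factors through $\ZZ^\circ$. In particular $f$ is locally constant.

A representation $V$ defines a vector bundle $\mathcal{V}$ on $\ZZ^\circ=B\Aut(y)$. For the immersion $i:\ZZ^\circ\to\YY$, the sheaf $M=\pi_0i_*\mathcal{V}$ satisfies $\pi_0i^*M=\mathcal{V}$. Hence $V_P=\pi_0f^*M$ is homogeneous.

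Conversely, suppose that $f$ is locally constant and let $F\in\QC(\YY)$. Then $G$ acts on $\pi_j(y^*F)$, and flat descent gives
\[ \pi_j(f^*F)\simeq(\pi_j\,y^*F)_P. \]
The right-hand side is a filtered union of sheaves $V_P$ with $V$ finite-dimensional. If these are all homogeneous, then so is $f^*F$. \end{proof}

\subsection{Spreading out}

\begin{lemma}\label{lem:spread} Let $R$ be a noetherian domain and $K$ an algebraic closure of its fraction field. Let $\YY$ be a classical Artin stack of finite type over $R$, and $f:X_R\to\YY$ an $R$-morphism with $f_K$ homogeneous. Set $y=f\circ e$, $G=G_y$ and $r=\tau(y_K)$. After replacing $R$ by a finitely generated $R$-subalgebra of $K$, there is a subgroup $T\simeq\GM^r$ of $G$ such that for every geometric point $s$ of $\spc R$:
\begin{enumerate}
\item $\tau(y_s)=r$ if and only if $T_s$ acts trivially on all finite-dimensional representations of $G_s$;
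\item if $\tau(y_s)=r$, then $f_s$ is homogeneous.
\end{enumerate}
\end{lemma}

\begin{proof} We make finitely many finitely presented choices over $K$, and enlarge $R$ so that they are all defined over $R$.

\emph{The group.} By Lemma~\ref{lem:generic}, $G$ is a flat group scheme of finite type. Spreading out $(G_K)_\ant$ gives an exact sequence of flat group schemes
\[ 1\to N\to G\to H\to1 \]
with $H$ affine. By Chevalley's structure theorem, we may assume that $N$ contains $T\simeq\GM^r$, and that $N/T$ is an extension of an abelian scheme by an iterated extension of copies of $\GA$.

Since $H_s$ is affine, we have $(G_s)_\ant\subset N_s$. Moreover, every subtorus of $N_s$ lies in $T_s$. Hence $\tau(y_s)=r$ if and only if $T_s\subset(G_s)_\ant$. As $G_s/(G_s)_\ant$ has a faithful representation, this proves (i).

Suppose that $\tau(y_s)=r$. In any finite-dimensional representation of $G_s$, the normal subgroup $N_s$ then acts through an affine quotient of $N_s/T_s$, and such a quotient is unipotent. It follows that every irreducible representation of $G_s$ factors through $H_s$.

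\emph{The torsor.} By Lemma~\ref{lem:field}, $f_K$ is isomorphic to $y$ on an fppf cover of $X_K$. Spreading out this cover and the isomorphism, we find that $P=\pi_0\Isom(y,f)$ is a $G$-torsor on $X_R$, and that every $f_s$ is locally constant.

The algebra $\OO(H_K)$ is finitely presented, and is a union of finite-dimensional representations for the translation action. So there is an equivariant presentation of algebras
\[ V_1\otimes\Sym V_0\to\Sym V_0\to\OO(H)\to0, \]
first over $K$ and then over $R$, with $V_0$ and $V_1$ representations of $H$ on finite free modules. The vector bundles $(V_i)_P$ are homogeneous over $K$, by Lemma~\ref{lem:field}. Their transforms under $\Psi$ are perfect and have closed supports. After shrinking, these supports are finite over $R$, so that the $(V_i)_P$ are homogeneous on every fibre.

Tensor products and symmetric powers of translation-invariant bundles are translation-invariant. Therefore $\OO(H_s)_{P_s}$ is a cokernel of a map of homogeneous sheaves, and is homogeneous. Every representation $V$ of $H_s$ is the kernel of a map between direct sums of copies of $\OO(H_s)$. So $V_{P_s}$ is homogeneous too.

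If $\tau(y_s)=r$, then every finite-dimensional representation of $G_s$ is an iterated extension of representations of $H_s$. Lemma~\ref{lem:field} now gives (ii). \end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ssec:proof}

\subsubsection{Sufficiency}

Let $f:X_R\to\YY$ be a map. By Lemma~\ref{lem:proopen} we must show that $\Sigma(f)$ is a quasi-compact open, and we may assume that $R$ is discrete. We already know that $\Sigma(f)$ is closed in the constructible topology and stable under generization. It therefore suffices to show that it is open in the constructible topology.

Choose an affine morphism $h:\YY^\cl\to\YY_0$ with $\YY_0$ of finite type over $\mathbf{Z}$. Descend $hf$ to a map $f_0$ over a finitely generated subring $R_0\subset R$. By Lemmas~\ref{lem:reduce} and~\ref{lem:proopen}, $\Sigma(f)$ is the preimage of $\Sigma(f_0)$. Pull back $\tau$ to $\spc R$ along $f\circ e$, and to $\spc R_0$ along $f_0\circ e$. These two functions are compatible by Lemma~\ref{lem:stab}.

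Let $s\in\Sigma(f)$ have image $\eta\in\spc R_0$. Apply Lemma~\ref{lem:spread} over $R_0/\eta$, to the base change of $\YY_0$. By Chevalley's theorem we obtain a constructible set $C\subset\spc R_0$ containing $\eta$, such that every point of $C$ with $\tau=\tau(\eta)$ lies in $\Sigma(f_0)$. By hypothesis, the set $\{\tau=\tau(s)\}\subset\spc R$ is constructible. Its intersection with the preimage of $C$ is a constructible set which contains $s$ and lies in $\Sigma(f)$. This proves (i).

\subsubsection{Necessity}

We may assume that $k$ is discrete. Write $\YY^\cl=\YY_0\otimes_{k_0}k$, with $k_0\subset k$ a finitely generated subring over which $X$ is defined. Every map from a classical affine scheme to $\YY$ factors through $\spc B$, where $B=B_0\otimes_{k_0}k$ for some finitely generated $k_0$-algebra $B_0$ with a point $y\in\YY_0(B_0)$. So it suffices to show that $\tau$ is constructible on $\spc B$.

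Let $u\in\spc B$ have image $\eta\in\spc B_0$, and set $r=\tau(u)$. Apply Lemma~\ref{lem:spread} to the constant map $y$ over $B_0/\eta$. We obtain a finitely generated domain $R\supset B_0/\eta$ and a subgroup $T=\GM^r\subset\Aut(y_R)$. Shrinking further, we may choose an ample line bundle $\mathcal{L}$ on $X_R$, trivialized along $e$. For each coordinate cocharacter $\lambda_j$ of $T$, consider the composite
\[ f_j:X_R\xrightarrow{\ \mathcal{L}\ }B\GM\xrightarrow{\ \lambda_j\ }B\Aut(y_R)\longrightarrow\YY_0. \]

Let $s$ be a geometric point and $V$ a representation of $G_s$, with weight spaces $V_w$ for $\lambda_j$. The associated bundle is $\bigoplus_w\mathcal{L}_s^{w}\otimes V_w$. No nonzero power of $\mathcal{L}_s$ is translation-invariant, so this bundle is homogeneous exactly when $\lambda_j$ acts trivially on $V$. Lemmas~\ref{lem:field} and~\ref{lem:spread}(i) therefore give
\[ \{\tau=r\}=\Sigma(f_1)\cap\dots\cap\Sigma(f_r)\subset\spc R. \]

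Over $R'=R\otimes_{B_0}B$, the $f_j$ become maps to $\YY$. By hypothesis, the set $\{\tau=r\}$ is then open in $\spc R'$, and it contains a point above $u$. The morphism $\spc R'\to\spc B$ is finitely presented. So the image of a small affine neighbourhood of that point is a constructible set containing $u$, on which $\tau=r$. This proves (ii). \qed

\subsection{Examples}\label{ssec:examples}

\begin{example}[Semi-abelian stabilizers] Let $k$ be an algebraically closed field, $E$ an elliptic curve, and $\mathcal{P}$ the Poincar\'e bundle on $E\times\check{E}$. The complement of the zero section of $\mathcal{P}$ is a group scheme $G\to\check{E}$, which is an extension of $E$ by $\GM$. We have
\[ \OO(G_s)=\bigoplus_{n\in\mathbf{Z}}H^0(E,\mathcal{P}_s^{n}). \]
If $s$ is not torsion, then $G_s$ is anti-affine and $\tau=1$. If $s$ is torsion, then $\GM$ acts nontrivially on $\OO(G_s)$ and $\tau=0$. So $\tau$ is not constructible on the smooth finite type stack $\YY=BG$, and $\Mh(X,\YY)$ is not open in $\Map(X,\YY)$. Explicitly, an ample line bundle on $X$ induces a family of $G$-torsors parametrized by $\check{E}$, whose homogeneous locus is the complement of the torsion points.

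It follows by base change that $L_A(\YY)$ is not open in the stack of tensor functors $\QC(\YY)\to\QC(X)$ either. \end{example}

\begin{example}[Infinite type] Over a field, the fpqc stack $\YY=\prod_{n\in\mathbf{N}}B\GM$ is perfect and Tannakian, but not Artin. Let $R$ be the ring of eventually constant sequences in $k$, so that $\spc R=\mathbf{N}\cup\{\infty\}$. Let $\mathcal{L}_n$ be the line bundle on $E_R$ which is $\OO(e)$ over the point $n$ and trivial elsewhere. The resulting map $E_R\to\YY$ is homogeneous only over $\infty$, which is not an open point. \end{example}

\begin{example}[Failure of pluperfectness] Let $K$ be a field of positive characteristic. The ring $H^*(B\GA,\OO)$ over $K$ contains a regular sequence $x_1,x_2,\dots$ of classes of degree $2$ \cite[I.4.27]{Jan}. Define
\[ F_0=\OO,\qquad F_n=\operatorname{fib}\big(x_n^n:F_{n-1}\to F_{n-1}[2n]\big),\qquad F=\lim_nF_n. \]
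The fibre of $F_n\to F_{n-1}$ is $(2n-1)$-connective, so $\pi_0F=\OO$ by left completeness. By regularity, each map $F_n\to F_{n-1}$ is zero on cohomology, so $\mathbf{R}\Gamma(B\GA,F)=0$. Every perfect complex on $B\GA$ is an iterated extension of shifts of $\OO$. Hence $F$ is a nonzero object right orthogonal to all perfect complexes.

Push-forward along a quasi-affine morphism is conservative. So no stack receiving a quasi-affine morphism from $B\mathbf{G}_{a,K}$ is pluperfect. This includes $BGL_r$ for $r\geq2$, over any $k$ mapping to $K$. \end{example}

\section{Loops as fixed points}

In this section $\YY$ is $1$-Artin. For an algebraically closed field $K$, call $f:X_K\to\YY$ \emph{invariant} if $t_x^*f_{K'}\simeq f_{K'}$ for every algebraically closed extension $K'$ of $K$ and every $x\in X(K')$, where $t_x$ denotes translation by $x$. Let $\Mi(X,\YY)\subset\Map(X,\YY)$ be the substack of maps all of whose geometric fibres are invariant.

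\begin{theorem}\label{thm:fixed} Let $\YY$ be any $1$-Artin stack.
\begin{enumerate}
\item The map $\Mi(X,\YY)\to\Map(X,\YY)$ is a quasi-compact open immersion.
\item We have $\Mi(X,\YY)\subset\Mh(X,\YY)$, with equality if $\YY$ has affine stabilizers.
\end{enumerate}
\end{theorem}

\subsection{The symmetry group of a map}

Let $R$ be a noetherian ring, $\YY$ a classical $1$-Artin stack of finite type over $R$, and $f:X_R\to\YY$ an $R$-morphism. Let $\GG$ be the group functor of pairs $(x,\alpha)$, where $x$ is a point of $X$ and $\alpha:t_x^*f\simeq f$. It is the Weil restriction, along a projection $X_R\times X_R\to X_R$, of a finitely presented algebraic space of isomorphisms. By \cite[Thm.~1.3]{HR19}, such a Weil restriction is a quasi-separated algebraic space locally of finite type. The fibres of $\GG$ over $\spc R$ are schemes \cite[Lem.~4.2]{Art}.

Suppose that $R=K$ is an algebraically closed field, and that the image of $\GG\to X_K$ contains the generic point. Then some connected component of $\GG$ dominates $X_K$. Hence so does the identity component $\GG^0$, which is an algebraic group. The subgroup $N=(\GG^0)_\ant$ also surjects onto $X_K$, since the cokernel is both affine and an abelian variety. Thus $f$ satisfies the following condition:
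\begin{enumerate}
\item[$(\ast)$] There is an anti-affine group $N$, with a surjective homomorphism $N\to X_K$, such that $f$ factors through the quotient stack $X_K/N$.
\end{enumerate}
Clearly $(\ast)$ implies invariance. So for $\YY$ of finite type, the following are equivalent: $f$ is invariant; $f$ satisfies $(\ast)$; the image of $\GG$ contains the generic point of $X_K$. The last condition is insensitive to field extension.

\begin{lemma}\label{lem:fibres} Let $h:\YY\to\YY'$ be a representable morphism of classical $1$-Artin stacks with affine geometric fibres. Then $f:X_K\to\YY$ is invariant if and only if $hf$ is. \end{lemma}

\begin{proof} Suppose first that $hf$ satisfies $(\ast)$. Then $W=X_K\times_{\YY'}\YY$ is an $N$-equivariant algebraic space over $X_K$. Its pull-back along the fppf cover $N\to X_K$ is $N\times W_e$, so $W$ is affine over $X_K$. The map $f$ corresponds to a section $\sigma$ of $W$. Consider the $X_K$-morphism
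\[ N\times X_K\to W,\qquad(n,x)\mapsto n^{-1}\sigma(nx). \]
Since $\OO(N)=K$, it factors through $X_K$, and therefore equals $\sigma$. So $\sigma$ is equivariant, and $f$ satisfies $(\ast)$.

Applying this to an affine morphism to a stack of finite type over $\mathbf{Z}$, we see that invariance is equivalent to $(\ast)$ for every $1$-Artin stack. The lemma follows. \end{proof}

\subsection{Proof of Theorem~\ref{thm:fixed}}

By Lemmas~\ref{lem:stab}, \ref{lem:reduce} and~\ref{lem:fibres}, we may replace $\YY$ by an approximation, and descend any given map to a noetherian ring $R$. We may thus work in the setting of the previous subsection.

\subsubsection{Constructibility}

Let $I\subset\spc R$ be the set of points where $f$ is invariant. Let $\eta\in I$ have closure $S$. By Chevalley's theorem, the image of $\GG$ contains a nonempty open of $X_S$. This open meets all the fibres over a nonempty open of $S$, and contains their generic points. So $I$ contains a nonempty open of $S$. As $R$ is noetherian, part (i) will follow once we know that $I$ is stable under generization.

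\subsubsection{Generization}

We may assume that $R$ is a complete discrete valuation ring, with uniformizer $\varpi$ and algebraically closed residue field $\kappa$, and that $f_\kappa$ is invariant. Let $N\subset\GG_\kappa$ be an anti-affine subgroup surjecting onto $X_\kappa$, and let $N_1$ be the kernel of $N\to X_\kappa$. Choose a prime $\ell$ which is invertible in $\kappa$ and does not divide the number of components of $N_1$. Then $N_1(\kappa)$ is $\ell$-divisible. Hence the $\ell$-power torsion of $N(\kappa)$ surjects onto that of $X(\kappa)$, which is dense in $X_\kappa$.

We claim that every $\gamma\in N(\kappa)$ of $\ell$-power order lifts to $\GG(R)$. The image of $\gamma$ in $X(\kappa)$ lifts uniquely to an $\ell$-power torsion point $x\in X(R)$. Let $\Gamma=\langle\gamma\rangle$ act on $X_R$ through $x$, and let $q:X_R\to\bar{X}=X_R/\Gamma$ be the map to the quotient stack. A subscript $n$ will denote reduction modulo $\varpi^{n+1}$. The inclusion $\Gamma\subset\GG_\kappa$ descends $f_0$ to a map $\bar{f}_0:\bar{X}_0\to\YY$.

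Let $\mathbf{L}$ be the cotangent complex of $\YY$ over $R$. The complex $f_0^*\mathbf{L}$ is $N$-equivariant, bounded below, and has coherent homotopy sheaves. So each $\Ext^i(f_0^*\mathbf{L},\OO)$ is a representation of $N$, and is therefore trivial. As the order of $\Gamma$ is invertible in $\kappa$, we obtain isomorphisms
\[ q^*:\Ext^i(\bar{f}_0^*\mathbf{L},\OO)\xrightarrow{\ \sim\ }\Ext^i(f_0^*\mathbf{L},\OO)^\Gamma=\Ext^i(f_0^*\mathbf{L},\OO). \]
For $i=1,0,-1$, these groups contain the obstructions to extending a map to the next thickening, classify its extensions, and give their automorphisms.

Suppose that $f_n$ has been descended to a map $\bar{f}_n$ on $\bar{X}_n$. The obstruction to extending $\bar{f}_n$ vanishes, because $f_n$ extends. Moreover, $q^*$ is an equivalence between the groupoids of extensions of $\bar{f}_n$ and of $f_n$. So $f_{n+1}$ descends compatibly. By induction we obtain compatible lifts of $\gamma$ to the groups $\GG(R/\varpi^{n+1})$. Since $\GG$ is an algebraic space and $R$ is complete, they come from a point of $\GG(R)$. This proves the claim.

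Let $C\subset|\GG|$ be the closure of the generic fibre. By the claim, the closed subset $C\cap N$ of $N$ has dense image in $X_\kappa$. So it contains a point above the generic point $\xi$ of $X_\kappa$. This point is a specialization of a point in the generic fibre of $\GG$. The image of the latter in $X_R$ is a proper generization of $\xi$, and so is the generic point of $X_R$. Hence $f$ is invariant on the generic fibre. This proves (i).

\subsubsection{Comparison with homogeneous maps}

By Lemma~\ref{lem:proopen}, it suffices to prove (ii) on geometric points. Suppose that $f$ is invariant and that $M$ is coherent on $\YY$. Then each $\pi_if^*M$ is a translation-invariant coherent sheaf, and hence a homogeneous vector bundle. So $f$ is homogeneous by Lemma~\ref{lem:reduce}(iii).

Conversely, suppose that $f$ is homogeneous and that $G=G_{f(e)}$ is affine. By Lemma~\ref{lem:field}, $f$ factors through a map $X_K\to BG$ all of whose associated vector bundles are homogeneous. By a theorem of Chevalley, $G$ is the stabilizer of a line in a representation of some $GL_n$. It is therefore the stabilizer of a vector in a representation $W$ of $G'=GL_n\times\GM$ (cf.\ \cite[Lem.~3.1]{Tot}). We obtain a monomorphism followed by an affine morphism,
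\[ BG\to W/G'\to BG'. \]
The composite $X_K\to BG'$ classifies a pair of homogeneous vector bundles, and so is invariant. Two applications of Lemma~\ref{lem:fibres} show that $X_K\to BG$ is invariant, and hence so is $f$. \qed

\subsection{Finiteness and K\"unneth}

We end with two applications. For Tannakian stacks, both are statements about $L_A$.

\begin{theorem}\label{thm:finite} Let $\YY$ be a finitely presented $1$-Artin stack with affine stabilizers. Then $\Mh(X,\YY)^\cl$ is a $1$-Artin stack of finite presentation over $\pi_0k$, and evaluation at $e$ is a representable morphism from it to $\YY^\cl$. \end{theorem}

\begin{proof} We work with classical stacks. By \cite[Thm.~1.2]{HR19}, $\Map(X,\YY)$ is algebraic, quasi-separated and locally of finite presentation. The same then holds for the open substack $\Mh(X,\YY)$. We show that the latter is quasi-compact.

By \cite[Prop.~2.6]{HR15}, $\YY$ has a finite stratification by finitely presented locally closed substacks $\YY_i$, each of which has a quasi-affine morphism to some $BGL_{n_i}$. Let $f:X_K\to\YY$ be homogeneous. It is locally constant by Lemma~\ref{lem:field}, so it factors through some $\YY_i$. By Theorem~\ref{thm:fixed} and Lemma~\ref{lem:fibres}, a map $X_K\to\YY_i$ is homogeneous as a map to $\YY$ if and only if the induced vector bundle of rank $n_i$ is homogeneous.

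Homogeneous bundles of rank $n$ are the transforms of the length $n$ quotients of $\OO_A^n$. As in Lemma~\ref{lem:bounded}, $A$ becomes projective after a finite surjective base change. So these bundles are parametrized by a quasi-compact Quot scheme $Q_n$. Next, the morphism $\Map(X,\YY_i)\to\Map(X,BGL_{n_i})$ is quasi-compact, since Weil restriction along a proper flat finitely presented morphism preserves affine morphisms and quasi-compact open immersions. The finitely many quasi-compact stacks
\[ Q_{n_i}\times_{\Map(X,BGL_{n_i})}\Map(X,\YY_i) \]
therefore map to $\Mh(X,\YY)$, and are jointly surjective.

For representability, we must show that $\Aut(f)\to\Aut(f(e))$ is a monomorphism of group schemes for each geometric point $f$. Let $V$ be a faithful representation of $G_{f(e)}$, and let $\mathcal{E}=(V\otimes V^\vee)_P$. Then $\Aut(f)$ embeds in the affine space $H^0(X_K,\mathcal{E})$. A nonzero section of $\mathcal{E}$ has a homogeneous, and hence locally free, cokernel, so it vanishes nowhere. Thus $H^0(X_K,\mathcal{E})\to\mathcal{E}_e$ is injective, as required. \end{proof}

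The following was proved for perfect stacks in \cite[Thm.~4.10]{BK25}.

\begin{corollary}[K\"unneth]\label{cor:kun} The functor $\Mh(X,-)$ preserves fibre products of $1$-Artin stacks with affine stabilizers. In particular, $L_A$ preserves fibre products of Artin stacks with quasi-affine diagonal. \end{corollary}

\begin{proof} Consider a diagram $\YY_1\to\ZZ\leftarrow\YY_2$. The two stacks to be compared are open in $\Map(X,\YY_1\times_\ZZ\YY_2)$, so it suffices to compare their geometric points. By Theorem~\ref{thm:fixed}, we must show that a map to $\YY_1\times_\ZZ\YY_2$ is invariant if and only if its two components are. On classical truncations, $\YY_1\times_\ZZ\YY_2\to\YY_1\times\YY_2$ is representable, and each of its geometric fibres is either empty or a torsor under a stabilizer of $\ZZ$. So Lemma~\ref{lem:fibres} applies. \end{proof}

\end{document}
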